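\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\sequences}{\ensuremath{2^{\mathbb{N}}}}
\newcommand{\words}{\ensuremath{2^{<\mathbb{N}}}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\emptystr}{\langle\rangle}
\newcommand{\uh}{{\restriction}}
\DeclareMathOperator{\Dim}{Dim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{How much better are probabilistic gamblers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How compressible can a sequence be if no probabilistic gambler gets rich on it? Bienvenu, Delle Rose and Steifer constructed a sequence that defeats every deterministic martingale but not every probabilistic one. We determine how far this advantage goes. A single probabilistic martingale wins, with probability close to~$1$ and without losing a bet, on every sequence of effective packing dimension zero. This is optimal: there are a.e.\ partial computably random sequences of any prescribed Hausdorff and packing dimensions, provided the latter is positive. We also show that a total probabilistic martingale can win at almost the maximal speed on a partial permutation random sequence.
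\end{abstract}

\maketitle

\section{Introduction}

How much regularity can an infinite binary sequence hide from a gambler? If the gambler is a deterministic algorithm betting from left to right, it can hide a great deal. Muchnik, Semenov and Uspensky~\cite{MSU} found sequences that defeat all such gamblers although their first $n$ bits have descriptions of length barely more than $\log n$. Bienvenu, Delle Rose and Steifer~\cite{BDS} discovered that a gambler who tosses coins can do better: they built a sequence that defeats every deterministic gambler and on which a probabilistic one gets rich with positive probability. That sequence is tailored to the gambler, so their theorem does not say how large the advantage of randomization is.

In this paper we measure the advantage in terms of Kolmogorov complexity. A probabilistic gambler can beat \emph{every} sequence of complexity $o(n)$. On the other hand, there are sequences of complexity about $\beta n$ that defeat all probabilistic gamblers, however small $\beta>0$ is.

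Probabilistic gamblers were studied earlier by Buss and Minnes~\cite{BM}, who showed that they are no stronger than deterministic ones if they must win with probability~$1$. Accepting a small risk of failure therefore moves the threshold from logarithmic to linear complexity.

\subsection{Notation}
We write $\sequences$ for the infinite binary sequences, $\words$ for the finite strings and $\emptystr$ for the empty string. Bits are indexed from~$0$, and $X\uh n$ consists of the first $n$ bits of~$X$. Concatenation is written by juxtaposition, $\preceq$ is the prefix relation, and $[\sigma]$ is the set of sequences extending~$\sigma$. Probabilities and integrals refer to the uniform measure~$\mu$ on $\sequences$. Logarithms are in base~$2$, and $K$ is prefix-free Kolmogorov complexity. An \emph{order} is a nondecreasing unbounded function from $\N$ to~$\N$. For background we refer to~\cite{DH}.

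\subsection{Algorithmic randomness}
A gambler is described by its capital as a function of the bits seen so far.

\begin{definition}
A \emph{partial martingale} is a partial function $d$ from $\words$ to the positive rationals whose domain is closed under prefixes, contains $\sigma0$ if and only if it contains $\sigma1$, and on which $d(\sigma0)+d(\sigma1)=2d(\sigma)$. It \emph{succeeds} on $X$ if it is defined and unbounded on the prefixes of~$X$. A sequence is \emph{partial computably random} if no partial computable martingale succeeds on it.
\end{definition}

Allowing computable real values would change none of the notions in this paper (see~\cite[Section 1.2]{BDS}). We shall use the following form of the savings trick.

\begin{lemma}[folklore, see~\cite{DH}]\label{lem:savings}
Every partial computable martingale $d$ can be effectively turned into one, $d'$, which has the same domain and initial capital~$1$, succeeds wherever $d$ does, and satisfies $d'(\tau)\ge d'(\sigma)-2$ for all $\sigma\preceq\tau$ in its domain. This holds uniformly relative to any oracle.
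\end{lemma}

A sequence $X$ is \emph{Martin-L\"of random} if $K(X\uh n)\ge n-O(1)$. Its \emph{effective Hausdorff dimension} and \emph{effective packing dimension}~\cite{May,AHLM} are
\[
\dim(X)=\liminf_n\frac{K(X\uh n)}{n},\qquad \Dim(X)=\limsup_n\frac{K(X\uh n)}{n}.
\]
For deterministic gamblers the critical complexity is known.

\begin{theorem}[Muchnik, Semenov, Uspensky~\cite{MSU}; Merkle~\cite{Mer}]\label{thm:det}
For every computable order $h$ there is a partial computably random $X$ with $K(X\uh n)\le h(n)\log n+O(1)$. There is none with $K(X\uh n)=O(\log n)$.
\end{theorem}

\subsection{Probabilistic martingales}
The coin tosses of a gambler are given to it as an oracle. An \emph{oracle martingale} is a Turing functional $d$ such that $d^Y$ is a partial martingale for every~$Y$.

\begin{definition}[\cite{BDS}]
A sequence $X$ is \emph{a.e.\ partial computably random} if for every oracle martingale $d$, the probability that $d^Y$ succeeds on $X$ is zero. It is \emph{a.e.\ computably random} if for every $d$, the probability that $d^Y$ is total and succeeds on $X$ is zero.
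\end{definition}

It is enough to consider one oracle martingale~$U$. Let $U^{0^e1Y}$ be the $e$-th oracle martingale, run with oracle $Y$ and modified by Lemma~\ref{lem:savings}, and put $U^Y(\emptystr)=1$ for all~$Y$. If $X$ is not a.e.\ partial computably random, then $U^Y(X\uh n)\to\infty$ with positive probability. If $X$ is not a.e.\ computably random, then with positive probability this happens and $U^Y$ is total. We write
\[
D(\sigma)=\{Y: U^Y(\sigma)\text{ is defined}\},\qquad p(\sigma)=\mu(D(\sigma)).
\]
The sets $D(\sigma)$ are uniformly effectively open, and $D(\sigma0)=D(\sigma1)\subseteq D(\sigma)$.

The main theorem of~\cite{BDS} says that some partial computably random sequence is not a.e.\ partial computably random, and in fact not a.e.\ computably random. Our main result replaces the first of these statements by an exact threshold.

\begin{theorem}\label{thm:main}\leavevmode
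\begin{enumerate}[\upshape(i)]
\item For every $\varepsilon>0$ there is an oracle martingale $d$ such that for every $X$ with $\Dim(X)=0$, the following has probability at least $1-\varepsilon$: $d^Y$ is defined along $X$, places infinitely many bets, each of half its capital, and wins all of them.
\item For all reals $0\le\alpha\le\beta\le1$ with $\beta>0$, there is an a.e.\ partial computably random $X$ with $\dim(X)=\alpha$ and $\Dim(X)=\beta$.
\end{enumerate}
Thus a pair of dimensions is realized by an a.e.\ partial computably random sequence if and only if it is not $(0,0)$.
\end{theorem}

By Theorem~\ref{thm:det} there are partial computably random sequences of packing dimension zero. Part~(i) says that each of them witnesses the separation, and that one gambler beats them all. It is optimal in three respects. By~(ii), the hypothesis cannot be relaxed to $\Dim(X)\le\beta$ for any $\beta>0$, even if we also assume $\dim(X)=0$. The probability cannot be raised to~$1$, by the result of Buss and Minnes. And the martingale cannot be made total, since there are a.e.\ computably random sequences of logarithmic complexity~\cite[Section 2]{BDS}.

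The second statement of the theorem of~\cite{BDS} thus needs a different kind of strengthening. Following Miller and Nies~\cite{MN}, call $X$ \emph{partial permutation random} if $X\circ\pi$ is partial computably random for every computable permutation $\pi$ of~$\N$. This is strictly stronger than partial computable randomness~\cite{BHKM}.

\begin{theorem}\label{thm:total}
There is a partial permutation random $X$ with the following property. For every computable order $h$ and every $\varepsilon>0$, there is an oracle martingale $d$ with initial capital~$1$ such that, with probability at least $1-\varepsilon$, $d^Y$ is total and $d^Y(X\uh n)\ge2^{n-h(n)}$ for infinitely many~$n$.
\end{theorem}

Theorem~\ref{thm:main} also locates a.e.\ partial computable randomness among its neighbours. It is implied by Martin-L\"of randomness~\cite{BDS}, and it clearly implies the other two notions defined by martingales above.

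\begin{corollary}\label{cor:strict}
Some a.e.\ partial computably random sequence is not Martin-L\"of random. Some sequence is both partial computably random and a.e.\ computably random without being a.e.\ partial computably random.
\end{corollary}

The first claim follows from~(ii) with $\beta<1$, and the second from~(i) and Proposition~\ref{prop:low} below. The first claim alone can also be extracted from the recent separation of Kolmogorov--Loveland randomness from Martin-L\"of randomness by Liu and Meng~\cite{LM}: confine their parity constraints to the even positions, as Kjos-Hanssen does~\cite{KH}, and use the odd positions as the oracle. That route only gives sequences of dimension~$1$, by~\cite{MMNRS}. Kjos-Hanssen also shows that for each oracle of hyperimmune degree, some Kolmogorov--Loveland random sequence is not computably random relative to it. There the sequence depends on the oracle. We leave open whether a Kolmogorov--Loveland random sequence can fail to be a.e.\ computably random.

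\section{Total probabilistic martingales}

We begin with total martingales, for which the methods of~\cite{BDS} are the right ones. As in that paper, the sequence of Theorem~\ref{thm:total} follows computable sequences for very long stretches. Permutations are handled by the averaging argument of Buhrman et al.~\cite{BMRSS}, in the way of~\cite{BHKM}.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
By a theorem of Martin, almost every sequence has hyperimmune degree (see~\cite[Section 8.21]{DH}). Hence there are a functional $\Gamma$ and a set $\mathcal G$ of positive measure such that for $Y\in\mathcal G$, the function $\Gamma^Y$ is total and exceeds each computable function infinitely often.

Given a computable order $h$, let $n_m$ be the least $n>m$ with $h(n)\ge3m+1$. The oracle martingale $d_h$ starts with capital~$1$. On reaching position $m$, it finds all $e\le m$ such that the $e$-th partial computable function $\varphi_e$ outputs a bit on every input below $n_m$ within $\Gamma^Y(m)$ steps. For each such $e$ it sets aside $2^{-2m-1}$ and stakes this sum, with its winnings, on $\varphi_e(m),\dots,\varphi_e(n_m-1)$ in turn. At most $8/9$ is ever set aside, so $d_h^Y$ is a total martingale for $Y\in\mathcal G$. A successful run of bets returns $2^{n_m-3m-1}\ge2^{n_m-h(n_m)}$. If $Z=\varphi_e$ is a computable sequence and $Y\in\mathcal G$, then $e$ is found for infinitely many~$m$. So for every $k$ there is an $\ell\ge k$ such that
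\begin{equation}\label{eq:follow}
\mu\{Y\in\mathcal G: d_h^Y(Z\uh n)<2^{n-h(n)}\text{ for all }n\in[k,\ell]\}\le2^{-k}.
\end{equation}

A \emph{condition} is a pair $(\sigma,M)$, where $M$ is a total computable martingale and $M(\sigma)<1$. It stands for the closed set $\mathcal P$ of all $Z\in[\sigma]$ with $M(Z\uh n)<1$ for every $n\ge|\sigma|$. A string on which $M<1$ has a one-bit extension with the same property. So $\mathcal P$ has a computable member, and we can decide whether a string has an extension in~$\mathcal P$. We shrink $\mathcal P$ by extending $\sigma$ along one of its members, or by adding to $M$ a small rational multiple of a total computable martingale. Starting from $(\emptystr,1/2)$, we build a sequence of conditions in this way. The union $X$ of their strings lies in all the corresponding sets.

List the computable orders, and the pairs $(\pi,d)$ where $\pi$ is a computable permutation and $d$ is a partial computable martingale in the form of Lemma~\ref{lem:savings}. At stage $k$ we first defeat the $k$-th pair. If $d$ is undefined on a prefix of $Z\circ\pi$ for some $Z\in\mathcal P$, extend $\sigma$ along $Z$ until that prefix is determined. Otherwise let $d'$ bet like $d$ at the strings that are prefixes of $Z\circ\pi$ for some $Z\in\mathcal P$, and abstain elsewhere. This is a total computable martingale, and it inherits the inequality of Lemma~\ref{lem:savings}. Put
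\[
M'(\tau)=2^{|\tau|}\int_{[\tau]}d'\bigl((Z\circ\pi)\uh t\bigr)\,d\mu(Z),
\]
where $t$ is so large that $\pi(0),\dots,\pi(t-1)$ include all positions below~$|\tau|$. By fairness the value does not depend on $t$, and $M'$ is a total computable martingale. Add a small multiple of $M'$ to~$M$. For each $s$ we have $M'(X\uh n)\ge d((X\circ\pi)\uh s)-2$ for all large $n$, so $d$ is bounded on $X\circ\pi$.

To finish stage $k$, pick a computable $Z$ in the current set $\mathcal P$. Extend $\sigma$ along $Z$ to a length $\ell\ge k$ for which~\eqref{eq:follow} holds for the first $k$ orders.

By the Borel--Cantelli lemma, for each $h$ and almost every $Y\in\mathcal G$ we have $d_h^Y(X\uh n)\ge2^{n-h(n)}$ infinitely often. By the Lebesgue density theorem, $\mathcal G$ has relative measure at least $1-\varepsilon$ in some $[\rho]$. We take $d^Y=d_h^{\rho Y}$.
\end{proof}

Low complexity by itself does not help total gamblers, even when the deterministic partial ones join them. The next proof combines the idea of~\cite[Section 2]{BDS} with the usual construction behind Theorem~\ref{thm:det}.

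\begin{proposition}\label{prop:low}
There is a sequence $X$ which is both partial computably random and a.e.\ computably random, and satisfies $K(X\uh n)=O(\log^2n)$.
\end{proposition}

\begin{proof}
For $i\ge1$, let $V_i$ be the intersection of the $D(\sigma)$ with $|\sigma|=2^i$. From the largest multiple of $2^{-i}$ strictly below $\mu(V_i)$ we can compute a clopen $G_i\subseteq V_i$ with $\mu(V_i\setminus G_i)\le2^{-i}$. Let $v^Y$ be the martingale with initial capital $1/2$ that stakes the same fractions as $U^Y$ on the positions in $[2^{i-1},2^i)$ whenever $Y\in G_i$, and abstains on all other positions. Then $M(\sigma)=\int v^Y(\sigma)\,d\mu(Y)$ is a total martingale.

Let $(d_e)$ enumerate the partial computable martingales. We build $X$ by always taking the least bit that keeps $M+\sum_eq_ed_e$ below~$1$. Here $d_e$ enters the sum at length $2^e$, with the largest weight $q_e\in\{1,1/2,1/4,\dots\}$ that preserves the bound, and is omitted once it is undefined on the two possible next prefixes. Thus each $d_e$ is undefined somewhere on $X$ or bounded on~$X$. To compute $X\uh n$ we need $n$, the first $O(\log n)$ approximations above, and for each $e\le\log n$ the length at most $n$, if any, at which $d_e$ becomes undefined. This is $O(\log^2n)$ bits.

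As $M$ is bounded on $X$, Fatou's lemma gives $\liminf_nv^Y(X\uh n)<\infty$ for almost every~$Y$. By the Borel--Cantelli lemma, almost every $Y$ for which $U^Y$ is total lies in all but finitely many $G_i$. For such $Y$ the ratio $U^Y(X\uh n)/v^Y(X\uh n)$ is eventually constant. So $X$ is a.e.\ computably random.
\end{proof}

\section{Winning on sequences of packing dimension zero}

A deterministic gambler who consults a partial algorithm is lost the first time it gives no answer. A probabilistic gambler can live with such an adviser, provided its failures are rare and it is consulted at random moments. We first build the adviser and then choose the moments.

\subsection{A predictor that may diverge}
A \emph{predictor} is a partial computable function from $\words$ to $\{0,1\}$. Unlike a martingale, it may be defined on a string without being defined on its prefixes.

\begin{lemma}\label{lem:predictor}
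Uniformly in a rational $\gamma>0$, there is a predictor $P_\gamma$ such that for every string $x$ of length $N$:
\begin{enumerate}[\upshape(a)]
\item $P_\gamma(x\uh n)$ is defined and differs from $x(n)$ for at most $2\gamma N+2$ values of $n<N$;
\item $P_\gamma(x\uh n)$ is undefined for at most $K(x)/\log(1+\gamma)+1$ values of $n<N$.
\end{enumerate}
\end{lemma}

We let programs vote, like the experts in the weighted majority algorithm of Littlestone and Warmuth~\cite{LW}. Since we cannot wait for all the votes, the poll at a string closes once it has received one unit of weight. A program is rewarded for voting while the poll is open. Thus a poll that never closes increases the weight of everyone who takes part in it.

\begin{proof}
Enumerate the halting programs of the universal prefix-free machine and process them one at a time. A program $z$ with output $y$ starts at $\emptystr$ with weight $2^{-|z|}$ and walks along the prefixes of~$y$. At each proper prefix $v=y\uh n$, it casts a vote of its current weight for the bit~$y(n)$.
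\begin{itemize}
\item If the votes cast at $v$ so far, this one included, total less than $1$, the program is \emph{early} at $v$. Its weight is multiplied by $1+\gamma$ before it moves on.
\item Otherwise it moves on with the same weight. The first time this happens at $v$, we define $P_\gamma(v)$ to be the least bit whose votes at $v$ total at least~$1/2$.
\end{itemize}

For~(b), consider a shortest program for~$x$. It is early at every $x\uh n$, $n<N$, where $P_\gamma$ is undefined. If it is early $j\ge1$ times, then its last early vote has weight $2^{-K(x)}(1+\gamma)^{j-1}$, and this is less than~$1$. The bound follows.

For~(a), stop the process at a time when all the values of $P_\gamma$ that will ever be defined on prefixes of $x$ have been defined. Let $W_n$ be the total weight with which programs have arrived at $x\uh n$. Kraft's inequality gives $W_0\le1$. The early votes at $x\uh n$ total less than $1$, so the rewards given there total less than~$\gamma$. Hence $W_{n+1}\le W_n+\gamma$. If $P_\gamma(x\uh n)$ is wrong, then weight at least $1/2$ has left for the other child, and $W_{n+1}\le W_n+\gamma-1/2$. Since $W_N\ge0$, this happens at most $2(1+\gamma N)$ times.
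\end{proof}

\subsection{Choosing when to bet}
If $\Dim(X)=0$, the positions where $P_\gamma$ fails on $X$ have upper density at most $2\gamma$, but we do not know when they start to be sparse. Drucker~\cite{Dru} showed how to pick a good position with high confidence in such a situation, when one sees which past positions were good. Here only the successes are ever revealed, and with arbitrary delay. So we count each prediction as a failure until it is confirmed, and let the confirmed predictions pay for new risks.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $\varepsilon\le1$ is a power of~$2$. Cut the positions into blocks $I_i=[2^i,2^{i+1})$. The gambler passes through levels $k=1,2,\dots$, each made of consecutive blocks. At level $k$ it uses the number $\delta=2^{-k-2}\varepsilon$ and the predictor $P=P_{\delta/8}$. At the start of block $I_i$ it computes a number $a_i$, defined below. With probability $a_i$ it selects one position $n\in I_i$ uniformly at random. On reaching that position it waits for $P(X\uh n)$ and stakes half of its capital on this bit. It makes no other bets.

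Fix a level. All sums below range over the blocks of that level. Let $b_j$ be the fraction of the $n\in I_j$ for which $P(X\uh n)$ is undefined or wrong. Let $b_j[i]$ be the fraction for which it does not return the right bit within $i$ steps. Then $b_j[i]$ decreases to $b_j$, and for $j<i$ it is computable from $X\uh2^i$. Put
\[
s_i=\delta+\sum_{j<i}a_j\,(\delta-b_j[i]),\qquad a_i=s_i/2 .
\]
The level ends with the first block that brings $\sum_ja_j$ to at least~$1$.

In the first block $s_i=\delta$, and afterwards $s_{i+1}\ge s_i-a_i=s_i/2$. So all the $s_i$ are positive, including the value the formula gives just after the last block. While the level lasts we have $s_i\le2\delta$, so $0<a_i\le\delta$. The $a_i$ are dyadic rationals, they depend only on $X$, and computing them involves no waiting. The selections can therefore be made independently, each from finitely many fresh bits of the oracle, and we have defined an oracle martingale. The positivity of the $s_i$ gives
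\begin{equation}\label{eq:risk}
\sum_ja_jb_j\le\delta\Bigl(1+\sum_ja_j\Bigr)\le3\delta .
\end{equation}

Now suppose $\Dim(X)=0$. We claim that every level ends. Lemma~\ref{lem:predictor}, applied to $X\uh2^{j+1}$, gives $b_j\le\delta/2+o(1)$. Suppose the level never ends, and pick a block $i_0$ of it such that $b_j\le\delta$ for all $j\ge i_0$. We have $\sum_ja_j\le1$, so $s_i=2a_i\to0$. But by dominated convergence,
\[
\lim_is_i=\delta+\sum_ja_j(\delta-b_j)\ge\delta+\sum_{j<i_0}a_j(\delta-b_j)\ge s_{i_0}>0,
\]
a contradiction.

Each level thus contributes at least $1$ to $\sum_ia_i$. By the second Borel--Cantelli lemma, infinitely many positions are selected almost surely. By~\eqref{eq:risk}, the probability that the predictor in use is undefined or wrong at some selected position is at most $\sum_{k\ge1}3\cdot2^{-k-2}\varepsilon<\varepsilon$.
\end{proof}

\section{The main construction}

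It remains to prove Theorem~\ref{thm:main}(ii), that is, to defeat $U$ with a sequence of prescribed complexity. If we knew the probability that $U^Y$ places its next bet, we could wait for nearly all of these bets and choose the next bit against their average, as in~\cite{BM}. The approximations to these probabilities are the information we must pay for. Oracles whose bets arrive too late go unchecked, so we need almost every oracle to be late only finitely often.

\subsection{Defeating a probabilistic martingale}
We build the sequence by finite extensions, and keep track of the bets that have been checked.

\begin{definition}
A \emph{state} is a pair $(\sigma,f)$, where $\sigma\in\words$ and $f$ is a function from $\sequences$ to the positive rationals that depends on finitely many bits. For $\eta=2^{-t}$ with $t\ge1$, an \emph{$\eta$-move} from $(\sigma,f)$ is a pair $(\tau,G)$, where $\tau$ is a nonempty string, $G\subseteq D(\sigma\tau)$ is clopen, and
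\[
\int_Gf(Y)\,\frac{U^Y(\sigma\tau)}{U^Y(\sigma)}\,d\mu(Y)\le(1+\eta)\int f .
\]
It leads to the state $(\sigma\tau,f')$, where $f'(Y)=f(Y)U^Y(\sigma\tau)/U^Y(\sigma)$ for $Y\in G$, and $f'(Y)=\eta f(Y)$ otherwise. The \emph{length} of the move is $|\tau|$, its \emph{loss} is $p(\sigma\tau)-\mu(G)$, and its \emph{drop} is $p(\sigma)-p(\sigma\tau)$.
\end{definition}

By compactness, the $\eta$-moves from a state can be enumerated uniformly, and the new state is computable from the old one, $\eta$ and the move. Along any sequence of moves the drops add up to at most~$1$.

\begin{lemma}\label{lem:criterion}
Let $(\sigma_0,f_0)=(\emptystr,1)$, and let $(\sigma_i,f_i)$ be obtained from $(\sigma_{i-1},f_{i-1})$ by an $\eta_i$-move $(\tau_i,G_i)$. If the $\eta_i$ and the losses are summable, then $X=\bigcup_i\sigma_i$ is a.e.\ partial computably random.
\end{lemma}

\begin{proof}
We have $\int f_i\le(1+2\eta_i)\int f_{i-1}$, so these integrals are bounded. By Fatou's lemma, $\liminf_if_i(Y)<\infty$ for almost every~$Y$. By the Borel--Cantelli lemma, almost every $Y$ lies in only finitely many of the sets $D(\sigma_i)\setminus G_i$. If $Y$ has both properties and $U^Y$ is defined along $X$, then $U^Y(\sigma_i)/f_i(Y)$ is eventually constant. So $U^Y(X\uh n)$ does not tend to infinity.
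\end{proof}

The set $G$ can always be chosen to carry little information. Call an $\eta$-move $(\tau,G)$ \emph{canonical} if, for some multiple $q\in[-\eta,1)$ of $\eta$, it is the first enumerated move with string $\tau$ and $\mu(G)>q$. Given the state, $\eta$ and $\tau$, a canonical move is described by $\log(1/\eta)+O(1)$ bits. Any $\eta$-move $(\tau,G)$ can be replaced by a canonical one with the same string, at the price of adding at most $\eta$ to the loss: take for $q$ the largest multiple of $\eta$ strictly below~$\mu(G)$.

\subsection{Expensive and cheap moves}
Moves of high complexity exist because there are many moves.

\begin{lemma}\label{lem:many}
For every state, every $L\ge1$ and every $\eta$, at least $\eta2^{L-1}$ strings of length $L$ occur in $\eta$-moves of loss at most~$\eta$.
\end{lemma}

\begin{proof}
By fairness, the average of $\int_{D(\sigma\tau)}f(Y)U^Y(\sigma\tau)/U^Y(\sigma)\,d\mu(Y)$ over the strings $\tau$ of length $L$ is at most $\int f$. By Markov's inequality, this integral is at most $(1+\eta)\int f$ for a fraction at least $\eta/(1+\eta)\ge\eta/2$ of them. For these $\tau$, take for $G$ a large enough clopen subset of $D(\sigma\tau)$.
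\end{proof}

The next lemma is the heart of the construction. It gives moves of arbitrarily small complexity per bit, whose loss is paid for by the oracles that stop betting forever.

\begin{lemma}\label{lem:cheap}
For every $\theta>0$ there is a constant $c$ with the following property. From every state $(\sigma,f)$ and for all $L,t\ge1$, there is a $2^{-t}$-move $(\tau,G)$ of length $L$ such that
\[
\mathrm{loss}\le c\,(2^{-t}+\mathrm{drop})
\]
and $K(\tau\uh m\mid\sigma,f)\le\theta m+c\,(t+\log m)$ for $1\le m\le L$.
\end{lemma}

\begin{proof}
We build $\tau$ in steps $m=0,\dots,L-1$. At step $m$, let $\rho$ be $\sigma$ followed by $\tau\uh m$, and put $p_m=p(\rho0)=p(\rho1)$. We choose a rational \emph{threshold} $q_m<p_m$, possibly negative, and enumerate $D(\rho0)$ until we have a clopen subset $G_m$ of measure greater than~$q_m$. Starting from $g_0=f$, we put
\[
g_{m+1}(Y)=\begin{cases}g_m(Y)\,U^Y(\rho b)/U^Y(\rho)&\text{if }Y\in G_m,\\ g_m(Y)&\text{otherwise,}\end{cases}
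\]
where $b=\tau(m)$ is the least bit for which $\int g_{m+1}\le\int g_m$. There is such a bit because the two candidates for $g_{m+1}$ average to~$g_m$.

Let $G=\bigcap_mG_m$. On $G$ we have $g_L(Y)=f(Y)U^Y(\sigma\tau)/U^Y(\sigma)$, and $\int g_L\le\int f$, so $(\tau,G)$ is a move. Its loss is at most $\sum_m(p_m-q_m)$. Moreover, $\tau\uh m$ is computable from $\sigma$, $f$ and $q_0,\dots,q_{m-1}$. Note that
\[
p(\sigma)\ge p_0\ge p_1\ge\dots\ge p_{L-1}=p(\sigma\tau).
\]

\emph{The thresholds.} We track $p_m$ on a grid that zooms in slowly and zooms out when it loses its target, a device familiar from quantized control~\cite{BL}. Fix an integer $C\ge2$. We maintain a \emph{mesh} $\delta$, which is a power of~$2$. To \emph{reset} at step $m$ means to let $q_m$ be the multiple of the mesh with $p_m-2\delta\le q_m<p_m-\delta$. At step $0$ we reset with mesh $2^{-t}$. At step $m>0$, let $l$ be the step of the last reset, so that $q_{m-1}=q_l$.
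\begin{itemize}
\item If $p_m\le q_l$, we have a \emph{crash}. Then $\Delta=p_l-p_m>\delta$. We change the mesh to the least power of $2$ that is at least $\Delta$, and reset.
\item If there is no crash and $C$ divides $m$, we halve the mesh and reset.
\item Otherwise we keep the mesh and the threshold.
\end{itemize}
The mesh never exceeds~$1$. If $\delta_m$ is its value after step $m$, then $0<p_m-q_m\le2\delta_m$.

\emph{The loss.} Consider a stretch of steps that begins at step $0$ or at a crash, and stops before the next crash. On it the mesh is halved every $C$ steps, so the $\delta_m$ add up to at most $2C$ times the first of them. After a crash the mesh is less than $2\Delta$. The intervals $(l,m]$ of different crashes are disjoint, so their values $\Delta$ add up to at most the drop. Hence the loss is at most $8C(2^{-t}+\mathrm{drop})$.

\emph{The complexity.} Count a crash that multiplies the mesh by $2^j$ as $j\ge1$ doublings. The first $m$ steps contain at most $m/C$ halvings. Since the mesh stays at most $1$, they contain at most $m/C+t$ doublings, and hence at most that many crashes.

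A reset at a step $m'>0$, with new mesh $\delta'$, moves the threshold by less than $3\delta'$. Indeed, at a crash $p_{m'}\le q_l<p_{m'}+\delta'$, and at a halving $q_l<p_{m'}\le q_l+4\delta'$. So there are at most six possibilities for the new threshold.

The first $m$ thresholds are therefore determined by $t$, $q_0$ and a word over eight letters: one letter marks the end of a step, one marks a doubling, and six specify resets. (A reset with no doubling in its step is a halving.) The first letter occurs $m$ times and the others at most $3(m/C+t)$ times in all. Give the first letter probability $1-1/C$ and each other letter probability $1/(7C)$. Since $-\log(1-1/C)\le2/C$, the coding theorem bounds the complexity of the word by
\[
\frac{2m}{C}+3\Bigl(\frac mC+t\Bigr)\log(7C)+O(\log(m+t)).
\]
Describing $t$ and $q_0$ takes $O(t)$ bits. It suffices to choose $C$ with $(2+3\log(7C))/C\le\theta$.
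\end{proof}

\subsection{Steering the complexity}
We now mix the two kinds of moves, using expensive ones when the complexity is too low and cheap ones when it is too high.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\theta=\alpha$ if $\alpha>0$ and $\theta=\beta$ otherwise, and let $c$ be given by Lemma~\ref{lem:cheap}. Put $t_i=\lceil2\log(i+1)\rceil$ and $\eta_i=2^{-t_i}$. We start from $(\emptystr,1)$. The $i$-th move will be a canonical $\eta_i$-move leading to a state $(\sigma_i,f_i)$, and we write $n_i=|\sigma_i|$. It will be either \emph{short}, of length $i$, or (only for $i\ge3$) \emph{long}, of length $n_{i-1}^2\ge i$. Thus $n_i\ge i^2/2$. Let $X=\bigcup_i\sigma_i$.

Let $H_i$ be the list of the first $i$ moves and $k_i=K(H_i)$. The list $H_i$ determines the current state. Since the moves are canonical, it is determined by $\sigma_i$ and $O(i\log i)$ further bits. Hence
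\begin{equation}\label{eq:history}
k_i=K(\sigma_i)+o(n_i).
\end{equation}
Every short move satisfies $-O(1)\le k_i-k_{i-1}\le i+O(\log i)$. We use two kinds.
\begin{itemize}
\item An \emph{up-move}. Among the strings of length $i$ given by Lemma~\ref{lem:many}, some $\tau$ has $K(\tau\mid H_{i-1},k_{i-1})\ge i-t_i-1$, by counting. We make a canonical move with this string and loss at most $2\eta_i$. By symmetry of information, $k_i\ge k_{i-1}+i-O(\log i)$.
\item A \emph{down-move}. We make the move of Lemma~\ref{lem:cheap}, put in canonical form. Its loss is at most $(c+1)(\eta_i+\mathrm{drop})$, and $k_i\le k_{i-1}+\theta i+O(\log i)$.
\end{itemize}

To \emph{steer towards} $\lambda\in[\theta,1]$ means to make an up-move if $k_{i-1}<\lambda n_{i-1}$ and a down-move otherwise. Put $e_i=k_i-\lambda n_i$. The estimates above give
\[
\min(e_{i-1},-i)-O(\log i)\le e_i\le\max(e_{i-1},i)+O(\log i).
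\]
If we have been steering towards $\lambda$ ever since move $i_0$, it follows by induction that
\[
\min(e_{i_0},0)-O(i\log i)\le e_i\le\max(e_{i_0},0)+O(i\log i),
\]
with constants independent of~$i_0$. So, up to an error $O((\log i)/i)$, the ratio $k_i/n_i$ stays between $k_{i_0}/n_{i_0}$ and $\lambda$. If we keep steering, it converges to~$\lambda$. A short move has length $o(n_i)$, so by~\eqref{eq:history} we also have $K(X\uh n)/n=k_i/n_i+o(1)$ for the lengths $n$ inside it.

\emph{The case $\alpha>0$.} In round $j=1,2,\dots$, steer towards $\beta$ for at least two moves and until the ratio is within $1/j$ of $\beta$. Then do the same with~$\alpha$. This gives $\dim(X)=\alpha$ and $\Dim(X)=\beta$. The losses are summable because the $\eta_i$ and the drops are. So Lemma~\ref{lem:criterion} applies.

\emph{The case $\alpha=0$.} Round $j$ begins in the same way, by steering towards~$\beta$. Its second half is replaced by the following procedure. Let $(\sigma,f)$ be the current state, $n=|\sigma|$, and $i$ the number of the next move. Consider the $\eta_i$-move $(\tau,G)$ of length $n^2$ given by Lemma~\ref{lem:cheap}.

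If its drop exceeds $2^{-j}$, make it, in canonical form, and repeat. This can happen at most $2^j$ times. Otherwise, the largest multiple $q$ of $\eta_i$ strictly below $\mu(G)$ satisfies
\[
q\ge p(\sigma)-(c+1)(\eta_i+2^{-j}).
\]
In this case we discard $(\tau,G)$. We make instead the first enumerated $\eta_i$-move $(\tau',G')$ of length $n^2$ with $\mu(G')>q$, and end the round. Such a move exists, as $(\tau,G)$ is one. It is canonical, and its loss is at most $p(\sigma)-q\le(c+1)(\eta_i+2^{-j})$. The losses are again summable, so $X$ is a.e.\ partial computably random.

The last move of the round is computable from $H_{i-1}$ and~$q$. So $k_i\le k_{i-1}+O(\log i)=O(n)$, while $n_i>n^2$. By~\eqref{eq:history}, $\dim(X)=0$.

Finally, a long move of either kind, made at length $n$, satisfies
\[
K(X\uh(n+m))\le k_{i-1}+\beta m+O(\log n)\qquad(1\le m\le n^2),
\]
and likewise $k_i\le k_{i-1}+\beta n^2+O(\log n)$, so that $k_i/n_i\le\beta+O(1/n)$. Every long move thus starts from a ratio at most $\beta+o(1)$, and $K(X\uh n')/n'\le\beta+o(1)$ for all lengths $n'$ inside it. The same bound holds while we steer, and the ratio comes within $1/j$ of $\beta$ in round~$j$. Hence $\Dim(X)=\beta$.
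\end{proof}

\end{document}
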